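# Weyl-Cartan-Weitzenböck gravity with a stable de Sitter attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Weyl-Cartan-Weitzenböck gravity model in which the Newtonian limit and a stable late time acceleration both follow from the field equations. The Weitzenböck condition is imposed variationally and is solved by the axial torsion. The torsion can be eliminated exactly, which leaves Einstein gravity with a cubic vector Galileon and no cosmological constant. We derive a wave equation for the scalar perturbations that is valid at every wavelength on every flat Friedmann background. On de Sitter space it can be solved in closed form, and it gives the Poisson equation with equal metric potentials. For a two-parameter coupling function, the de Sitter solution attracts all expanding Bianchi I–VIII solutions of its branch with a comoving Weyl vector, however large their shear and curvature. The isotropic solutions have neither ghosts nor gradient instabilities, and their expansion rate stays within an explicit bound of the ΛCDM one at all times. We also show that a timelike Weyl vector cannot support a strictly stable de Sitter phase with constant scalar fields in a class of first-derivative models that includes Weyl type $f(Q)$ gravity.

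## I. INTRODUCTION

The accelerated expansion of the Universe [1] has motivated a long search for a geometric origin of dark energy. Torsion and non-metricity are natural candidates, but their accelerating solutions are often unstable. This happens in models with propagating torsion [2], and $f(Q)$ gravity suffers from ghosts or strong coupling [3]. Stable local attractors with torsion have recently been found in regularized Gauss-Bonnet gravity [4].

Weyl-Cartan-Weitzenböck (WCW) gravity was introduced by Haghani, Harko, Sepangi and Shahidi [5]. It replaces the flatness of teleparallel geometry by one scalar relation between curvature and torsion, which is solved for the axial torsion $S^\mu$. A Poisson equation and an exponentially expanding solution were obtained in [5]. The first requires the additional assumption $S^2=3w^2$, where $w_\mu$ is the Weyl vector. The second needs a source whose energy density becomes negative, because the metric equation contains no Einstein tensor. Stability was not examined.

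The same authors later imposed the condition with a Lagrange multiplier [6]. The metric is then dynamical, but $S^\mu=0$, and acceleration requires a spacelike torsion vector, which breaks isotropy. A similar multiplier is used in Weyl type $f(Q)$ and $f(Q,T)$ gravity [7], where isotropic de Sitter solutions exist.

Here we combine the axial branch of [5] with the multiplier of [6], and establish four results.

1. The de Sitter solution is a global attractor for homogeneous cosmologies with a comoving Weyl vector (Proposition 4).
2. The perturbations are free of ghosts at every wavelength, and of gradient instabilities, throughout the isotropic history (Propositions 3 and 5).
3. The Poisson equation follows without any assumption on the torsion (Proposition 2).
4. First-derivative actions, such as that of Weyl type $f(Q)$ gravity, cannot have a strictly stable de Sitter phase of this kind (Proposition 6).

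After the torsion is eliminated, our model belongs to the cubic generalized Proca class [8], about which much is known. Such interactions were obtained from Weyl geometry in [9]. De Sitter attractors of the isotropic equations and small-scale stability conditions were found in [9, 10]. The quasi-static gravitational coupling was computed in [11], and the scale dependence of the kinetic term was analyzed in [12]. Convergence of anisotropic solutions was found in [13] for small shear. We do not claim those results. Besides the WCW construction and Proposition 6, what we add to them is the attractor theorem for large data, the uniform bound (29), and the closed equation (18), which needs neither a small-scale nor a quasi-static approximation.

Section II fixes the geometry. The field equations and the Newtonian limit are derived in Section III, and the cosmological equations and stability conditions in Section IV. Specific models are treated in Section V, and we conclude in Section VI. The Appendix contains the second order action.

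## II. GEOMETRICAL PRELIMINARIES

We use the signature $(-,+,+,+)$ and units with $16\pi G=1$. The symbols $\nabla$ and $R$ refer to the Levi-Civita connection. A Weyl-Cartan connection is fixed by the metric, the Weyl vector $w_\mu$ and the torsion $T^\lambda{}_{\mu\nu}$. We write $T_\mu=T^\nu{}_{\mu\nu}$ and $W_{\mu\nu}=\nabla_\nu w_\mu-\nabla_\mu w_\nu$. The curvature scalar of the connection is [5]

$$K=\mathcal W+6\nabla_\mu w^\mu-6w^2+8w_\mu T^\mu ,\tag{1}$$

where

$$\mathcal W=R-4\nabla_\mu T^\mu+T^{\mu\alpha\nu}T_{\mu\alpha\nu}+2T^{\mu\alpha\nu}T_{\nu\alpha\mu}-4T_\mu T^\mu .\tag{2}$$

We take $\mathcal W=0$ as the Weitzenböck condition. This is the identity obeyed by every flat metric connection. The condition of [5, 6] differs from it by omitting the divergence term.

The torsion decomposes as

$$T_{\mu\nu\rho}=t_{\mu\nu\rho}+\tfrac13\,(T_\nu g_{\mu\rho}-T_\rho g_{\mu\nu})+\epsilon_{\mu\nu\rho\sigma}S^\sigma ,$$

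where $t_{\mu\nu\rho}$ is traceless and has no totally antisymmetric part. The cyclic identity for $t$ gives $2t^{\mu\alpha\nu}t_{\nu\alpha\mu}=t^{\mu\alpha\nu}t_{\mu\alpha\nu}\equiv t^2$. Hence

$$\mathcal W=R-4\nabla_\mu T^\mu-\tfrac83\,T_\mu T^\mu+6S^2+2t^2 .\tag{3}$$

## III. FIELD EQUATIONS OF THE MODEL

We consider the action

$$I=\int d^4x\sqrt{-g}\,\Big[u(w^2)\,K-6S^2-\frac q4W_{\mu\nu}W^{\mu\nu}+\lambda\,\mathcal W+L_m\Big].\tag{4}$$

Here $u$ is a smooth function, $q\ne0$ is a constant, $\lambda$ is a multiplier, and matter couples only to the metric. The term $-6S^2$ is the axial part of the teleparallel Lagrangian, and it replaces the torsion kinetic term of [5]. The choice $u=1$ gives the curvature term used there.

The theory is defined on the open set of configurations in which $S^\mu$ vanishes nowhere.

### A. The Weitzenböck condition and the field equations

We replace $\lambda$ by $\varphi=\lambda+u$. By (1), the Lagrangian is

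$$\varphi\,\mathcal W-6S^2+u\,(6\nabla_\mu w^\mu-6w^2+8w_\mu T^\mu)-\frac q4W^2+L_m .$$

Variation with respect to $\varphi$, $S^\mu$, $t_{\mu\nu\rho}$ and $T_\mu$ gives

$$\mathcal W=0,\qquad(\varphi-1)S_\mu=0,\qquad\varphi\,t_{\mu\nu\rho}=0,\qquad4\nabla_\mu\varphi-\tfrac{16}3\varphi\,T_\mu+8u\,w_\mu=0 .$$

Since $S^\mu\neq0$, these are equivalent to

$$\varphi=1,\qquad t_{\mu\nu\rho}=0,\qquad T_\mu=\tfrac32\,u\,w_\mu,\qquad S^2=-\tfrac16R+\nabla_\mu(uw^\mu)+u^2w^2 .\tag{5}$$

For $u=1$ we recover the relation $T_\mu=\frac32w_\mu$ of [5].

On (5), the terms $6(\varphi-1)S^2$ and $2\varphi t^2$ contribute nothing to the equations for $g_{\mu\nu}$ and $w_\mu$. The term $-4\varphi\nabla_\mu T^\mu$ is a divergence, and the rest of the action is stationary in $T_\mu$. Those equations therefore follow from

$$L=R+6u\,\nabla_\mu w^\mu+6u(u-1)\,w^2-\frac q4W^2+L_m .\tag{6}$$

Conversely, a solution of (6) together with (5) solves all the equations of (4). A nowhere vanishing $S^\mu$ with any prescribed $S^2=s$ exists locally: in an orthonormal frame, take $S^a=(\sqrt{1+s^2},\sqrt{1+s+s^2},0,0)$. The direction of $S^\mu$ enters no equation, since (4) depends only on $S^2$. We have shown:

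**Proposition 1.** *The theory (4) is equivalent to (6), with the torsion given by (5).*

From now on $w_\mu$ is timelike. We write $w_\mu=-h\,n_\mu$, where $n^\mu$ is a future directed unit vector. We set $\theta=\nabla_\mu n^\mu$ and $\gamma_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu$. A dot denotes $n^\mu\nabla_\mu$, a prime denotes $d/dh$, and $\perp$ denotes projection with $\gamma_{\mu\nu}$. We define $y(h)$ and $U(h)$ by

$$y'=-6h\,u',\qquad U=6u(u-1)h^2 .\tag{7}$$

We assume $y'\ne0$, so that $U$ is a function of $y$, and we put

$$C=6-8U_{yy}.\tag{8}$$

Up to a divergence, the second and third terms of (6) equal $-n^\mu\nabla_\mu y-U$. Let $j^\mu=q\nabla_\nu W^{\mu\nu}$. Variation of $h$ and of the direction $n_\mu$ gives

$$y'\,(\theta-U_y)=n_\mu j^\mu,\qquad\nabla^\perp_\mu y=-h\,j^\perp_\mu .\tag{9}$$

When the metric is varied at fixed $w_\mu$, we have $\delta h=-\frac12h\,n_\mu n_\nu\delta g^{\mu\nu}$ and $\delta n_\mu=-n_\mu\,\delta h/h$. Using (9), we obtain

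$$2G_{\mu\nu}=T^m_{\mu\nu}-Ug_{\mu\nu}-\dot y\,\gamma_{\mu\nu}+2n_{(\mu}\nabla^\perp_{\nu)}y+h\,(n_\rho j^\rho)\,n_\mu n_\nu+q\Big(W_{\mu\rho}W_\nu{}^\rho-\tfrac14g_{\mu\nu}W^2\Big).\tag{10}$$

### B. The Newtonian limit

Since $w_\mu\neq0$, weak fields must be studied on a cosmological background. Take a flat Friedmann metric with scale factor $a$ and Hubble rate $H$, filled with a perfect fluid, and let $D=\rho+p$. Equations (9) and (10) give

$$3H=U_y,\qquad6H^2=\rho+U,\qquad-4\dot H=D-\dot y .\tag{11}$$

The first and third of these imply $C\dot y=6D$.

Consider a scalar perturbation with wave number $k\neq0$. We fix the gauge completely by

$$g_{00}=-(1+2A),\qquad g_{0i}=\partial_iB,\qquad g_{ij}=a^2(1+2\zeta)\delta_{ij},\qquad w_i=0 .$$

We define $E$ and $Z$ by

$$\frac Ea=\delta w_0=hA+\frac{\delta y}{y'},\qquad Z=\dot\zeta-HA .$$

The Bardeen potentials are $\Phi=A+\dot B$ and $\Psi=-\zeta-HB$. The covariant spatial velocity of the fluid is $-\partial_iv$, and its comoving density perturbation is $\delta\rho_c=\delta\rho+3HDv$.

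To first order,

$$\delta\theta=3Z+\frac{k^2}{a^2}B,\qquad n_\mu j^\mu=-\frac{qk^2E}{a^3},\qquad j_i=\frac qa\,\partial_i\dot E .$$

The two equations (9) become

$$3Z+\frac{k^2}{a^2}B-U_{yy}\,\delta y=-\frac{qk^2E}{a^3y'},\tag{12}$$

$$\delta y=-\frac{qh}a\dot E,\qquad\text{so that}\qquad A=\frac E{ah}+\frac{q\dot E}{ay'} .\tag{13}$$

The geometric terms in (10) carry the momentum density $\partial_i\delta y$ and the energy perturbation $3H\delta y-qhk^2E/a^3$. They carry no anisotropic stress at first order. The momentum constraint, the traceless equation and the energy constraint [14] therefore read

$$4Z=\delta y-Dv,\tag{14}$$

$$\Phi=\Psi,\tag{15}$$

$$\Psi=\frac{qh}{4a}E-\frac{a^2}{4k^2}\,\delta\rho_c .\tag{16}$$

Equations (12)–(14) give

$$B=-\frac{qE}{ay'}+\frac{Cqha}{8k^2}\dot E+\frac{3a^2}{4k^2}Dv .\tag{17}$$

We insert (13) and (17) into $\Phi=A+\dot B$. The terms $q\dot E/(ay')$ cancel. Equating the result to (16), we find

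$$\frac d{dt}\big(Cqha\,\dot E\big)+Cqh\,c_s^2\,\frac{k^2}a\,E=-2a^2\delta\rho_c-6\frac d{dt}\big(a^2Dv\big),\tag{18}$$

where, for $C\neq0$,

$$C\,c_s^2=\frac8{qh^2}-2+\frac8{hy'}\Big(H+\frac{y''}{y'}\dot h\Big).\tag{19}$$

Equation (18) holds for every $k\ne0$, and $c_s$ does not depend on $k$.

Now let the background be a de Sitter solution, with $h$ and $H$ constant and $\rho=p=0$. Add comoving dust as a perturbation, $\delta\rho=\varrho/a^3$, with an arbitrary spatial profile $\varrho$. In conformal time $\eta$, equation (18) is

$$\partial_\eta^2E+c_s^2k^2E=-\frac{2\varrho}{Cqh}.\tag{20}$$

Every solution of (20) gives a solution of the full linearized system. To see this, define $\delta y$, $A$, $B$ and $\Psi$ by (13), (17) and (16), and put $\zeta=-\Psi-HB$. Then (20) is (15). Also

$$Z=-\dot\Psi-H\Phi=-\frac1a\frac{d}{dt}(a\Psi)=\frac{\delta y}4,$$

which is (14). Equation (12) then follows from (17), and the remaining Einstein equation follows from the Bianchi identity.

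For $c_s^2>0$, the general solution of (20) is a free wave plus the constant $E=-2\varrho/(Cqh\,c_s^2k^2)$. Substituting the constant into (16), and using $4\pi G=1/4$, we obtain:

**Proposition 2.** *On a de Sitter solution with $c_s^2>0$, the linearized field of comoving dust satisfies, at all wavelengths and up to free waves,*

$$\Phi=\Psi,\qquad\frac1{a^2}\nabla^2\Phi=4\pi G_N\,\delta\rho,\qquad G_N=G\Big(1+\frac2{Cc_s^2}\Big).\tag{21}$$

The equality $\Phi=\Psi$ means that the bending of light has its general relativistic value at this order.

## IV. COSMOLOGICAL EVOLUTION EQUATIONS

### A. Homogeneous space-times

Consider a Bianchi space-time in which $n^\mu$ is normal to the homogeneous slices. We call such a Weyl vector comoving. Then $W_{\mu\nu}=0$, and (9) reduces to $\theta=U_y$. By (10), the geometry acts as a fluid with density $U$ and pressure $-U-\dot y$.

Let $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$ be the squared shear, and let $\rho=T^m_{\mu\nu}n^\mu n^\nu$ and $3p=T^m_{\mu\nu}\gamma^{\mu\nu}$. The energy constraint is

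$$\Omega\equiv\tfrac23\,U_y^2-U=\rho+\sigma^2-{}^{(3)}\!R .\tag{22}$$

Thus $\Omega$ is a function of $h$ alone, with $d\Omega/dy=-\theta C/6$. The Raychaudhuri equation is

$$\dot\theta-\tfrac34\dot y=-\tfrac12\Omega-\sigma^2-\tfrac14(\rho+3p).$$

Since $\dot\theta=U_{yy}\dot y$, it gives

$$\dot y=\frac8C\Big[\tfrac12\Omega+\sigma^2+\tfrac14(\rho+3p)\Big],\qquad\dot\Omega=-\tfrac43\,\theta\Big[\tfrac12\Omega+\sigma^2+\tfrac14(\rho+3p)\Big].\tag{23}$$

### B. Stability conditions

We return to a flat Friedmann background.

*Tensor modes.* The geometric terms in (10) have no transverse traceless part at first order. Gravitational waves therefore obey the equation of general relativity.

*Vector modes.* For a transverse $w_i$ we have $\nabla^\perp_iy=-\dot y\,w_i/h$. The second equation in (9) becomes

$$\ddot w_i+H\dot w_i+\Big(\frac{k^2}{a^2}+\frac{\dot y}{qh^2}\Big)w_i=0 .\tag{24}$$

The kinetic term is $\frac12qa\,\dot w_i^2$. In the mixed components of (10), the terms $-\dot y\,n^0n_i$ and $n^0\nabla^\perp_iy$ cancel. The metric vector modes thus behave as in general relativity.

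*Scalar modes.* Let the fluid have $D>0$ and a sound speed $c_m>0$, which may be arbitrarily small. The Appendix shows that the part of the constrained Lagrangian quadratic in $(\dot\zeta,\dot v,A)$ is $a^3\mathcal Q$, with

$$\mathcal Q=CZ^2+\frac{qk^2}{2a^2}\Big(hA+\frac{4Z}{y'}\Big)^2+\frac D{2c_m^2}\,(\dot v-A)^2 .\tag{25}$$

If $q>0$ and $C>0$, this form is positive definite. The variable $A$ is auxiliary, and eliminating it leaves a Schur complement, which is again positive definite. There is then no scalar ghost for any $k\neq0$. For several fluids, the last term is summed and the conclusion is the same.

To find the propagation speeds, use the variables $(kE,\dot E,\delta\rho_N,kv_N)$, where $N$ denotes the Newtonian gauge and $v_N=v+B$. The Euler equation is $d(a^3Dv)/dt=a^3(DA+\delta p)$. Together with (13) and (17), it makes the right side of (18) a linear combination of these variables with coefficients bounded as $k\to\infty$.

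The fluid equations couple to $E$ only through $k\Phi$ and $\dot\Psi=-H\Phi-Z-\dot HB$. These have the same property, by (13), (14), (16) and (17). The principal part of the system is thus block diagonal, with speeds $c_s$ and $c_m$.

*De Sitter space.* In vacuum, eliminating $A$ from (25) gives

$$\mathcal Q=\frac{C\,m}{C+m\nu^2}\,\dot\zeta^2,\qquad m=\frac{qh^2k^2}{2a^2H^2},\qquad\nu=1-\frac{4H}{hy'} .$$

Suppose $q>0$ and $C<0$. If $\nu\ne0$, there is a ghost at large $k$. If $\nu=0$, equation (19) gives $c_s^2=8/(Cqh^2)<0$. If instead $q<0$, the vector modes are ghosts.

When $q$, $C$ and $c_s^2$ are all positive, $E$ is a combination of $e^{\pm ic_sk\eta}$ by (20), and $w_i$ is a combination of $e^{\pm ik\eta}$ by (24). Then (13), (16) and (17) show that $\Phi$, $\Psi$, the tilt $kB/a$ and the physical components $w_i/a$ are $O(a^{-1})$, while $\delta h=O(a^{-2})$. We conclude:

**Proposition 3.** *Suppose that $q>0$, $C>0$ and $c_s^2>0$ on a flat Friedmann solution. Then there is no ghost at any wavelength, and all squared propagation speeds are positive. For a de Sitter solution with $C\neq0$ these three conditions are also necessary. When they hold, every gauge invariant scalar and vector mode listed above decays, and the tensor modes are those of general relativity.*

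As a check, on de Sitter space (19) coincides with the small-scale sound speed of [10], whose quantities $w_2$ and $q_S$ are here $-hy'$ and $Ch^2y'^2/2$.

## V. COSMOLOGICAL MODELS

We now choose the simplest coupling,

$$u=1+\varepsilon+\xi\,w^2,\qquad\varepsilon>0,\quad\xi>0,\quad0<q\le4\xi/\varepsilon .\tag{26}$$

We take $h>0$ and put $x=\xi h^2$, so that $u=1+\varepsilon-x$. Equation (7) gives $y=4\xi h^3$, and

$$\theta=U_y=\frac{\Pi(x)}{\xi h},\qquad\Pi(x)=\varepsilon(1+\varepsilon)-2(1+2\varepsilon)x+3x^2 .$$

A further differentiation gives $U_{yy}=(2x\Pi_x-\Pi)/(12x^2)$. Hence

$$C=\frac{2\,[\varepsilon(1+\varepsilon)+2(1+2\varepsilon)x]}{3x^2},\qquad C>\frac2\varepsilon\quad\text{for }0<x<\varepsilon .\tag{27}$$

### A. The de Sitter attractor

Since $\Pi(0)>0$ and $\Pi(\varepsilon)=-\varepsilon$, the polynomial $\Pi$ has exactly one root $x_1$ in $(0,\varepsilon)$. The conditions $u>1$ and $\theta>0$ are equivalent to $0<x<x_1$.

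On this interval $\Pi>0$ and $\Pi_x<0$, so $\theta$ decreases with $h$. The function $\Omega$ also decreases strictly, because $d\Omega/dy=-\theta C/6$. It tends to $+\infty$ as $h\to0$, and equals $-U<0$ at $x_1$. It therefore has a unique zero $h_*$.

By (11), this zero is a vacuum de Sitter solution, with $6H_*^2=U(h_*)>0$. It is determined by $\Pi^2=9x^2u(u-1)$. For small $\varepsilon$ this gives $x_*=\frac\varepsilon2\,[1+O(\sqrt\varepsilon)]$ and

$$H_*^2=\frac{\varepsilon^2}{4\xi}\,[1+O(\varepsilon)].$$

We next adapt Wald's argument [15]. In Bianchi types I–VIII one has ${}^{(3)}\!R\le0$ [15]. Assume $\rho\ge0$ and $\rho+3p\ge0$, and let $u>1$ and $\theta>0$ at $t=0$.

By (22), $\Omega\ge0$, so $h$ cannot exceed $h_*$. By (23), $h$ does not decrease. Hence $h$ remains in $[h(0),h_*]$ and $\theta\ge3H_*$. The second equation in (23) now gives $\dot\Omega\le-2H_*\Omega$, and so

$$0\le\rho+\sigma^2+\big|{}^{(3)}\!R\big|\le\Omega(0)\,e^{-2H_*t}.\tag{28}$$

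The derivative $d\Omega/dh$ is bounded away from zero on $[h(0),h_*]$. Therefore $h_*-h$ and $\theta-3H_*$ are also $O(e^{-2H_*t})$.

For comoving fluids with $p=(\Gamma-1)\rho$ and $2/3\le\Gamma\le2$, the Einstein equations and (23) form a regular system of ordinary differential equations. The quantities $\theta$, $\sigma$, $\rho$ and $h$ are bounded, and $h$ stays away from zero. The spatial metric then stays in a compact set of positive matrices on each finite time interval, so the solution extends to all $t\geq0$. We have proved:

**Proposition 4.** *In the model (26), consider a Bianchi I–VIII solution with a comoving Weyl vector, with $h>0$, $u>1$ and $\theta>0$ initially, and with $\rho\ge0$ and $\rho+3p\ge0$. Then (28) holds as long as the solution exists. In vacuum, or for the fluids above, it exists for all future time, and $\theta/3\to H_*$ exponentially. No smallness of the shear, curvature or density is required.*

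The torsion respects the symmetry of these solutions. Put $S^\mu=\Sigma\,n^\mu$. The trace of (10) gives $2R=\rho-3p+4U+3\dot y$, and (5) becomes

$$\Sigma^2=\tfrac1{12}(\rho-3p)+\tfrac13U+(1+\varepsilon)\dot h+uh\theta+u^2h^2 .$$

This is strictly positive when $p\le\rho/3$. The Weitzenböck condition thus has a real, comoving, nowhere vanishing solution at all times.

### B. The isotropic expansion history

Consider a flat Friedmann solution of this branch, filled with such fluids with $0\le p\le\rho/3$. From $C\dot y=6D$ and $\dot\rho=-3HD$ we get

$$\dot U=3H\dot y=-\frac6C\,\dot\rho .$$

By (27), $0\le\dot U\le-3\varepsilon\dot\rho$. We integrate from $t$ to infinity, where $\rho\to0$ and $U\to6H_*^2$. The Friedmann equation then gives

$$6H_*^2+(1-3\varepsilon)\,\rho\ \le\ 6H^2\ \le\ 6H_*^2+\rho\tag{29}$$

at all times. Thus $H^2$ differs from its ΛCDM value, with $\Lambda=3H_*^2$, by a fraction of at most $3\varepsilon$.

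Along these solutions $qh^2<q\varepsilon/\xi\le4$. Moreover $y'>0$ and $y''\dot h/y'=2\dot h/h\ge0$. Equation (19) gives

$$Cc_s^2>\frac8{qh^2}-2>0 .$$

The squared mass in (24) is non-negative, since $\dot y\ge0$. Propositions 2 and 3 now yield:

**Proposition 5.** *Every such solution satisfies (29) and the stability conditions of Proposition 3 throughout its evolution. Its de Sitter limit is linearly stable, and the Poisson equation (21) holds there with*

$$0<\frac{G_N}G-1<\frac{qh_*^2}{4-qh_*^2}.$$

The parameters $\varepsilon$ and $q$ can both be made small at fixed $H_*$, so these two deviations from general relativity can be made as small as desired.

### C. Models with first derivatives only

We finally explain why a derivative coupling such as $u(w^2)\nabla_\mu w^\mu$ is needed. The Lagrangians of [6], with the torsion kinetic term of [5], and of Weyl type $f(Q)$ gravity [7] are special cases of

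$$\varphi\,(R+b_1\nabla_\mu w^\mu+b_2\nabla_\mu T^\mu)+F(\varphi,w^2,w_\mu T^\mu,T_\mu T^\mu)+\beta\,\big(\nabla(T_\mu T^\mu)\big)^2-\frac q4W^2 ,\tag{30}$$

with constant $b_1$, $b_2$ and $\beta$. Let $\varphi>0$, as a positive graviton kinetic term requires. We pass to the metric $\varphi g_{\mu\nu}$ and integrate the divergences by parts. We then eliminate the components of $T_\mu$ that appear without derivatives, assuming that their algebraic equations are nondegenerate. The result has the form

$$L=R+P(\phi^I;\,w_\mu,\nabla_\mu\phi^I)-\frac q4W^2 .\tag{31}$$

The scalars $\phi^I$ are $\varphi$ and, if $\beta\ne0$, $T_\mu T^\mu$.

The following argument adapts the relation between the null energy condition and stability found in [16]. Write $V^0_\mu=w_\mu$ and $V^I_\mu=\nabla_\mu\phi^I$. On a Friedmann background, in an orthonormal frame, define

$$\mathcal K_{AB}=\frac{\partial^2P}{\partial V^A_0\,\partial V^B_0},\qquad M_{AB}\,\delta_{ij}=-\frac{\partial^2P}{\partial V^A_i\,\partial V^B_j}.$$

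The mixed derivatives vanish by isotropy.

Introduce a Stückelberg field by $w_\mu\to w_\mu+\nabla_\mu\pi$. The two-derivative terms of the perturbations $(\pi,\delta\phi^I)$ have kinetic matrix $\mathcal K$ and gradient matrix $M$. Their mixing with $\delta w_\mu$ and $\delta g_{\mu\nu}$ contains at most one derivative. In the Lorenz and harmonic gauges the principal part is therefore block diagonal, and the squared scalar speeds solve $\det(c^2\mathcal K-M)=0$.

Suppose that $w_\mu=(\psi,0,0,0)$ with $\psi\neq0$, and that $\dot\phi^I=0$. Since $P$ is a Lorentz scalar, it is constant along the boosted family $V^0=\psi(\cosh s,\sinh s,0,0)$, $V^I=0$. Its second derivative at $s=0$ gives

$$\psi\,\frac{\partial P}{\partial w_0}-\psi^2M_{00}=0 .$$

Because $W_{\mu\nu}=0$, the field equation of $w_0$ is $\partial P/\partial w_0=0$. Hence $M_{00}=0$, and $M$ is not positive definite. If some $M_{0I}\ne0$, it has a negative eigenvalue. This proves:

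**Proposition 6.** *In a theory of the form (31), no Friedmann solution with a nonzero timelike Weyl vector and constant scalar fields has both $\mathcal K$ and $M$ positive definite. If $\mathcal K$ is positive definite, some mode has $c^2\le0$, and the inequality is strict when some $M_{0I}\neq0$.*

In Weyl type $f(Q)$ gravity, $Q=-6w^2$ and the multiplier $\varphi=e^{2\chi}$ multiplies $R+6\nabla_\mu w^\mu-6w^2$. Then

$$P=-6\,(w_\mu+\nabla_\mu\chi)^2+e^{-4\chi}F_0(e^{2\chi}w^2),$$

where $F_0$ collects $f$ and the mass term. For constant $\chi$ we have

$$\mathcal K=\begin{pmatrix}12+\kappa&12\\12&12\end{pmatrix},\qquad M=\begin{pmatrix}0&12\\12&12\end{pmatrix},$$

where $\kappa$ is the second derivative of the last term of $P$ with respect to $w_0$. Therefore

$$\det(c^2\mathcal K-M)=12\,(c^2-1)(\kappa c^2+12).$$

There is a gradient instability if $\kappa>0$ and a ghost if $\kappa<0$. If $\kappa=0$, the kinetic matrix is singular. This holds for every $f$ and every mass.

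If $\chi$ varies, the equation of $w_0$ gives $M_{00}=-12\dot\chi/\psi$. Positivity of $M$ then requires $|\dot\varphi/\varphi|>2|\psi|$, a lower bound on the rate of change of the gravitational coupling.

## VI. DISCUSSIONS AND FINAL REMARKS

The geometric description of dark energy proposed in [5] can be realized by a stable theory. On the axial branch, the multiplier is fixed to the value that produces the Einstein tensor, and the Weitzenböck condition determines the axial torsion. Weighting the curvature scalar by $1+\varepsilon+\xi w^2$ then produces a de Sitter attractor, a Newtonian limit, and an expansion history that is uniformly close to ΛCDM. Proposition 6 shows that the nondegenerate first-derivative actions (30) cannot give a strictly stable phase of this kind.

The results have definite limits. The attractor theorem is nonlinear, but it concerns homogeneous solutions with a comoving Weyl vector. Inhomogeneous perturbations and the Newtonian limit were treated at linear order, and we make no claim about higher post-Newtonian orders or the quantum cutoff. The sector $S^\mu=0$ is not part of the theory. The scalar speed $c_s$ may exceed unity. Finally, $H_*$ is set by the ratio $\varepsilon^2/\xi$, whose value is an input of the model.

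## APPENDIX: THE SECOND ORDER ACTION

Let $N$ be the lapse. In the gauge $w_\mu=hN\delta^0_\mu$, the Lagrangian density of (6) is, up to a divergence,

$$N\sqrt\gamma\,\Big[{}^{(3)}\!R+\sigma^2-\tfrac23\theta^2+y\theta-U+\frac q{2N^2}\gamma^{ij}\partial_iw_0\,\partial_jw_0+p(\mu)\Big].$$

The fluid is described by a potential $\ell$, with $\mu^2=-(\nabla\ell)^2$ and $\delta\ell=\bar\mu v$. Bars denote background values.

Using (11), we have to second order

$$-\tfrac23\theta^2+y\theta-U=\bar\rho+(\bar y-4H)\,\theta-\tfrac23\delta\theta^2+\delta\theta\,\delta y-\tfrac12U_{yy}\,\delta y^2 .$$

After an integration by parts and use of (11), the term $N\sqrt\gamma\,(\bar y-4H)\theta$ becomes $-D\sqrt\gamma$.

The fluid terms then combine into

$$N\sqrt\gamma\,[\bar\rho+p(\mu)]-D\sqrt\gamma=\sqrt\gamma\,\frac D{\bar\mu}\,(N\mu-\bar\mu)+\frac{a^3D}{2c_m^2}\Big(\frac{\delta\mu}{\bar\mu}\Big)^2 .$$

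Here $a^3D/\bar\mu$ is constant, and $\delta\mu/\bar\mu=\dot v-3Hc_m^2v-A$.

The curvature term contributes $ak^2(2\zeta^2+4A\zeta)$, and $\sigma^2$ contributes $\frac23k^4B^2/a$. Collecting all terms, we find

$$\begin{aligned}\frac{L_2}{a^3}={}&\frac{k^2}{a^2}\Big[2\zeta^2+4A\zeta+\frac q2\Big(hA+\frac{\delta y}{y'}\Big)^2+B\,(\delta y-4Z-Dv)-\frac D2v^2\Big]\\&-6Z^2+3Z\,\delta y-\tfrac12U_{yy}\,\delta y^2-3Dv\dot\zeta+\frac D{2c_m^2}\big(\dot v-3Hc_m^2v-A\big)^2 .\end{aligned}$$

Variation with respect to $B$, $\delta y$ and $A$ reproduces (14), (12) and (16), respectively. Substituting $\delta y=4Z+Dv$ and keeping the terms quadratic in $(\dot\zeta,\dot v,A)$ gives (25).

## References

[1] A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

[2] V. Nikiforova and T. Damour, arXiv:1804.09215.

[3] J. Beltrán Jiménez, A. Jiménez Cano and T. S. Koivisto, arXiv:2606.30036.

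[4] J. Qiu, L.-W. Luo, C. Liu and C.-Q. Geng, arXiv:2610.23628.

[5] Z. Haghani, T. Harko, H. R. Sepangi and S. Shahidi, arXiv:1202.1879.

[6] Z. Haghani, T. Harko, H. R. Sepangi and S. Shahidi, arXiv:1307.2229.

[7] Y. Xu, T. Harko, S. Shahidi and S.-D. Liang, arXiv:2005.04025.

[8] L. Heisenberg, arXiv:1402.7026; G. Tasinato, arXiv:1402.6450.

[9] J. Beltrán Jiménez and T. S. Koivisto, arXiv:1509.02476; J. Beltrán Jiménez, L. Heisenberg and T. S. Koivisto, arXiv:1602.07287.

[10] A. De Felice, L. Heisenberg, R. Kase, S. Mukohyama, S. Tsujikawa and Y.-l. Zhang, arXiv:1603.05806.

[11] A. De Felice, L. Heisenberg, R. Kase, S. Mukohyama, S. Tsujikawa and Y.-l. Zhang, arXiv:1605.05066.

[12] K. Aoki, M. A. Gorji, S. Mukohyama and K. Takahashi, arXiv:2111.08119.

[13] L. Heisenberg, R. Kase and S. Tsujikawa, arXiv:1607.03175.

[14] V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Phys. Rep. **215**, 203 (1992).

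[15] R. M. Wald, Phys. Rev. D **28**, 2118 (1983).

[16] R. V. Buniy, S. D. H. Hsu and B. M. Murray, arXiv:hep-th/0606091; S. Dubovsky, T. Grégoire, A. Nicolis and R. Rattazzi, arXiv:hep-th/0512260.
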